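\documentclass[conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RMU}{R^{\mathrm{MU}}}
\newcommand{\RSU}{R^{\mathrm{SU}}}
\newcommand{\Rlin}{R^\ast_{\mathrm{lin}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Multi-level Coded Caching: A Gap of Two,\\ and Optimality Among Linear Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-level coded caching, files are grouped into levels according to their popularity.
Hachem, Karamchandani and Diggavi bounded the gap to the optimal rate by $192$ for memory-sharing with many users per cache, assuming well-separated levels, and by $72$ for clustering with one user per cache.
We reduce both gaps to $2$ and remove the separation assumption.
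We prove the same gap for the mixture of the two setups, which they left open.
We then show that, among linear strategies, the multi-user gap tends to $1$ as the number of files per user grows.
Moreover, a linear strategy saves at most one file of memory per user over memory-sharing.
These last results are new even for a single level, where they determine the optimal linear trade-off for large libraries and any number of users.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Video makes up much of the load on wireless networks, and part of this load can be avoided by storing content near the users.
Maddah-Ali and Niesen \cite{MN} showed that caches also allow one coded broadcast to serve several different requests.
Their model treats all files alike.
Files of unequal popularity were later studied under random requests, for instance in \cite{NM,ZLW}.

Hachem, Karamchandani and Diggavi \cite{HKD15,HKD17} studied a deterministic model, in which the number of users requesting from each popularity level is known in advance.
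With many users per cache (the ``multi-user'' setup), they divide the memory among the levels.
The main theorem of \cite{HKD15} bounds the ratio of this \emph{memory-sharing} rate to the optimum by $192$, provided that the popularities of any two levels differ by a factor of at least $6400$.
The journal version \cite{HKD17} also assumes separated levels.
With one user per cache (the ``single-user'' setup), they \emph{cluster} the popular levels and obtain a ratio of $72$.
They conjecture that superposing the two strategies is order-optimal when both kinds of levels are present.
In a related model, Sahraei and Gastpar \cite{SG} proved that memory-sharing is optimal across libraries with equal numbers of files.

More is known for a single level with $N$ files and $K$ users.
For $N\ge K$, the scheme of \cite{MN} is optimal among those with uncoded placement \cite{WTP,YMA18}.
For arbitrary placement, Wang, Saeedi Bidokhti and Wigger \cite{WBW} obtained a gap of $2.315$.
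Yu, Maddah-Ali and Avestimehr \cite{YMA19} obtained $2.00884$, and $2$ when $N\ge K(K+1)/2$.
They also found the exact trade-off as $N\to\infty$ for $K\le5$.
The best linear strategy is known for some small systems, such as $N=K=3$ \cite{CX}.
To our knowledge, no gap below $2$ was known for general $K$, even against linear strategies with large libraries.

In this paper, we first prove a gap of $2$ in the multi-user, single-user and mixed setups, against all strategies and with no separation between levels.
The proof joins the single-level bound of \cite{WBW,YMA19} with an idea of \cite{HKD15}: visit the levels one after another, using more caches for each.

We then ask whether memory-sharing is exactly optimal in the multi-user setup when the libraries are large.
We prove that it is among linear strategies, including those that code across files and levels.
The main tool is an inequality for vectors of polynomials, in the spirit of the set-pair inequality of Bollob\'as \cite{Bol}.
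A slightly weaker bound holds when only the placement is linear.
For nonlinear placement we do not improve on the factor $2$.

Section~\ref{sec:setup} describes the setups, and Section~\ref{sec:prelim} collects the background.
The results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:comparison}.
The appendices contain the proofs.

\section{Setup}
\label{sec:setup}

A server holds independent, uniformly distributed files of $F$ symbols each.
They are divided into $L$ levels, and level $i$ has $N_i$ files.
In the \emph{placement phase}, each of $K$ caches stores $MF$ symbols computed from the files.
In the \emph{delivery phase}, users attached to the caches each request a file, and the server broadcasts $RF$ symbols.
Each user must recover its file from the broadcast and its cache.
Several users may request the same file.

The pair $(R,M)$ is \emph{achievable} if every valid request pattern can be served with error probability vanishing as $F\to\infty$.
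The infimum of the achievable rates at memory $M$ is $R^\ast(M)$.

\subsection{Multi-user setup}

At every cache, $U_i\ge1$ users request files from level $i$.
We write $U=\sum_iU_i$.
As in \cite{HKD15}, we assume
\begin{equation}
\label{eq:mu-reg}
N_i\ge KU_i\quad\text{for all $i$.}
\end{equation}
We make no assumption on the ratios between the popularities $U_i/N_i$.

\subsection{Single-user and mixed setups}

In the single-user setup, every cache has one user.
Exactly $K_i$ of these $K$ users request from level $i$, but their positions are unknown during placement.
As in \cite{HKD15}, we assume $N_i\ge K_i\ge1$.

In the mixed setup, the levels form two classes $\mathcal F$ and $\mathcal G$.
Those in $\mathcal F$ are requested as in the multi-user setup.
Every cache has one further user, and these $K$ users request from $\mathcal G$ as in the single-user setup.

\subsection{Linear strategies}

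Suppose that the symbols belong to a finite field $\FF$.
A placement is \emph{linear} if every cache is a linear function of the whole library.
A strategy is \emph{linear} if, in addition, so is the broadcast for each request pattern.
We write $\Rlin(M)$ for the optimal rate over linear strategies and all finite fields.

\section{Preliminaries}
\label{sec:prelim}

Let $r_K:[0,1]\to[0,K]$ be the convex piecewise linear function with corner points
\[
r_K(t/K)=\frac{K-t}{t+1},\qquad t=0,1,\ldots,K.
\]

\begin{lemma}[\cite{MN}]
\label{lemma:single-level}
Consider $N$ files and $K$ caches with one user each.
For every $\mu\in[0,1]$, a linear strategy achieves rate $r_K(\mu)$ with memory $\mu N$.
\end{lemma}

If $t=K\mu$ lies between the integers $j$ and $j+1$, then
\[
r_K(\mu)+1=\frac{(K+1)(2j+2-t)}{(j+1)(j+2)}.
\]
We use three consequences of this formula.
\begin{itemize}
\item[(P1)] The function $\mu(r_K(\mu)+1)$ is nondecreasing. In particular, $r_K(\mu)\le1/\mu-1$.
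\item[(P2)] If $K(1-\mu)\le1$, then $r_K(\mu)=1-\mu$.
\item[(P3)] If $K\mu\ge1$, then $r_K(\mu)+1\le(K+1)/(K\mu+7/8)$.
\end{itemize}
For (P3), note that $(t+\frac78)(2j+2-t)\le(j+\frac{23}{16})^2\le(j+1)(j+2)$ when $j\ge1$.

Memory-sharing stores a fraction $\mu_i$ of level $i$ and applies Lemma~\ref{lemma:single-level} to each of the $U_i$ rows of users of that level.
With the best choice of fractions, it achieves
\begin{equation}
\label{eq:RMU}
\RMU(M)=\min\Big\{\sum_iU_i\,r_K(\mu_i)\;:\;\mu_i\in[0,1],\ \sum_iN_i\mu_i\le M\Big\}.
\end{equation}
This is the strategy of \cite{HKD15}, except that we use the exact centralized rate $r_K(\mu)$ in place of its upper bound $\min\{1/\mu,K\}(1-\mu)$.

We write $W_D$ for the files in a set $D$, and $W^i$ for the files of level $i$.
The notations $W^{<i}$ and $W^{\le i}$ refer to all the levels in the indicated range.
When $D$ is random, entropies are computed for each value of $D$, and $\E$ averages over $D$.

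We also use Han's inequality \cite[Theorem~17.6.1]{CT}: if $D$ is a uniformly random $u$-subset of $\{1,\ldots,N\}$, then $\E H(Y_D|T)\ge(u/N)H(Y_1,\ldots,Y_N|T)$ for all discrete random variables $Y_j$ and $T$.

Call $D$ a \emph{random request} if it consists of a uniformly random $U_i$-subset of each level $i$, chosen independently.
Put $p_i=U_i/N_i$, order the levels so that $p_1\ge\cdots\ge p_L$, and let $p_{L+1}=0$.
For any joint distribution of the files and $T$, the chain rule and Han's inequality give
\begin{equation}
\label{eq:han}
\E H(W_D|T)\ge\sum_ip_iH(W^i|W^{<i},T)=\sum_i(p_i-p_{i+1})H(W^{\le i}|T).
\end{equation}

\section{Main results}
\label{sec:results}

\subsection{Multi-user setup}

Our first theorem lowers the gap from $192$ to $2$ and needs no separation between the levels.

\begin{theorem}
\label{thm:mu}
For all $K$, $L$ and $\{N_i,U_i\}_i$ satisfying \eqref{eq:mu-reg}, and all $M\ge0$,
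\[
R^\ast(M)\le\RMU(M)\le2R^\ast(M).
\]
\end{theorem}

Against linear strategies, the gap disappears as the libraries grow.

\begin{theorem}
\label{thm:linear}
In the multi-user setup, the following hold for all $M\ge0$.
\begin{itemize}
\item[(a)] We have
\[
\RMU(M+U)\le\Rlin(M)\le\RMU(M).
\]
This remains true if \eqref{eq:mu-reg} is weakened to $N_i\ge U_i$.
\item[(b)] If $\kappa=\min_iN_i/(KU_i)$ is greater than $1$, then
\[
\RMU(M)\le\frac{\kappa+1}{\kappa-1}\,\Rlin(M).
\]
\end{itemize}
\end{theorem}

Multiplying $M$ and all the $N_i$ by a common factor leaves \eqref{eq:RMU} unchanged.
By (b), the optimal linear rate converges to $\RMU$ as this factor grows, uniformly in $K$, $L$ and $M$ in the multiplicative sense.
For a single level with one user per cache, this says that
\[
\lim_{N\to\infty}\Rlin(\mu N)=r_K(\mu)\qquad\text{for every $K$ and $\mu$.}
\]

Most of part (a) survives if the delivery is unrestricted.
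Define $\underline R^{\mathrm{MU}}$ as in \eqref{eq:RMU}, with $r_K$ replaced by
\[
\underline r_K(\mu)=\frac{K(1-\mu)}{1+K\mu}.
\]
The functions $r_K$ and $\underline r_K$ agree whenever $K\mu$ is an integer.

\begin{theorem}
\label{thm:placement}
Consider the multi-user setup with $N_i\ge U_i$ for all $i$.
If $(R,M)$ is achievable with linear placement and arbitrary delivery, then $R\ge\underline R^{\mathrm{MU}}(M+U)$.
\end{theorem}

\subsection{Single-user and mixed setups}

Clustering treats a nonempty set $I$ of levels as one library and applies Lemma~\ref{lemma:single-level} to it on all $K$ caches.
Users of the other levels receive their files uncoded, and are given dummy requests in the coded delivery.
This achieves
\begin{equation}
\label{eq:cluster}
\text{rate }\ \sum_{i\notin I}K_i+r_K(\mu)\quad\text{with memory }\ \mu\sum_{i\in I}N_i.
\end{equation}
Rate $K$ is achievable with no memory.
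Let $\RSU(M)$ be the best rate obtained with memory at most $M$ by time-sharing among these points.
By (P1), it is never larger than the clustering rate of \cite{HKD15}.

In the mixed setup, we give $\gamma M$ to $\mathcal F$ and the rest to $\mathcal G$, and obtain
\[
R^{\mathrm{mix}}(M)=\min_{\gamma\in[0,1]}\big\{\RMU(\gamma M)+\RSU((1-\gamma)M)\big\}.
\]

\begin{theorem}
\label{thm:su}
For all valid parameters and all $M\ge0$, we have $\RSU(M)\le2R^\ast(M)$ in the single-user setup and $R^{\mathrm{mix}}(M)\le2R^\ast(M)$ in the mixed setup.
\end{theorem}

The second statement proves the conjecture of \cite{HKD15} that superposition is order-optimal.

\section{Comparison}
\label{sec:comparison}

\subsection{Comparing the bounds}

Theorems~\ref{thm:mu} and~\ref{thm:su} give the multi-level problem the same constant that \cite{YMA19} gives a single level with a large library.
Against linear strategies, Theorem~\ref{thm:linear}(b) goes below this constant as soon as $\kappa>3$.

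Part (a) and Theorem~\ref{thm:placement} are useful even when $\kappa$ is small, provided that the caches are large.
For example, with one level, $N=K$ and one user per cache, linear placement forces
\[
(M+2)(R+1)\ge K+1,
\]
while Lemma~\ref{lemma:single-level} achieves $(M+1)(R+1)=K+1$ at every integer $M\le K$.

The shift of one file per user in part (a) cannot be replaced by a smaller constant.
To see this, take $L=U=1$ and $M=0$.
Sending the whole library costs $N$, whereas $r_K(x/N)\to N/x-1$ as $K\to\infty$.
For $0<x<1$, the latter exceeds $N$ once $N$ is large.

\subsection{The difference in the lower bounds}

The bound behind Theorems~\ref{thm:mu} and~\ref{thm:su} reveals the caches one at a time.
It must allow for the possibility that $N/M$ caches determine the whole library, and this is where the factor $2$ is lost.

The bound behind Theorem~\ref{thm:linear} looks at all the caches together.
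It assigns a point $\alpha_k\in\FF$ to each cache, and considers libraries $w(z)$ with polynomial entries such that cache $k$ sees zero at $z=\alpha_k$.
Under uncoded placement, a symbol stored in a set $T$ of caches gives the polynomial $\prod_{k\in T}(z-\alpha_k)$, of degree $|T|$.
Under a general linear placement, the degree plays the role of the number of caches storing a symbol.
We show that a requested symbol of degree $t$ costs at least $1/(t+1)$ in the broadcast, just as in the scheme of \cite{MN}.

\subsection{What remains open}

The constant in Theorem~\ref{thm:mu} cannot be lower than $5/4$.
Indeed, for two files, two users and $M=1/2$, a linear strategy achieves rate $1$ \cite{MN}, while $\RMU(M)=5/4$.
We do not know the best constant.
We also do not know whether $\RMU/R^\ast$ tends to $1$ as $\kappa\to\infty$.
By Theorem~\ref{thm:linear}, any counterexample would have to be nonlinear.

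\appendices

\section{Proofs for the multi-user case}
\label{app:mu}

The lemmas in this appendix are stated so that they also cover the single-user and mixed setups.
Entropies are normalized so that one file has entropy $1$.
For an integer $k\ge0$ and a real number $\nu\ge k$, put
\[
\Lambda(\nu,k)=\sum_{j=1}^k\frac{j}{\nu-j+1}.
\]

\subsection{An estimate of the achievable rate}

\begin{lemma}
\label{lemma:compare}
Let $s\ge1$ and $h\ge0$ be integers, and let $n\ge1$ be real.
Put
\[
S=s+h,\qquad\nu=nS,\qquad m=\frac{\nu-S+1}{S},\qquad\mu=\frac m{ns}.
\]
If $2S-1\le K\le ns+h$, then
\[
h+r_K(\mu)\le2\big(S-1-m\Lambda(\nu,S-1)\big).
\]
\end{lemma}

\begin{proof}
For $1\le k<S$, we have
\[
1-\frac{km}{\nu-k+1}=\frac{S-k}{S}\cdot\frac{\nu+1}{\nu-k+1}\ge\frac{S-k}{S}\Big(1+\frac k\nu\Big).
\]
Summing over $k$ shows that the right side in the lemma is at least $S-1+(S^2-1)/(3\nu)$.
It therefore suffices to prove
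\begin{equation}
\label{eq:target}
r_K(\mu)\le s-1+\frac{S^2-1}{3\nu}.
\end{equation}

\emph{Case $s=1$.}
Here $1-\mu=(S-1)/\nu$, and the bounds on $K$ give $n\ge S$.
If $S\le2$, then $K(1-\mu)\le1$, and (P2) gives equality in \eqref{eq:target}.
If $S\ge3$, then (P1) gives $r_K(\mu)\le(S-1)/(\nu-S+1)$.
This implies \eqref{eq:target}, because $(S-2)\nu\ge S^2-1$.

\emph{Case $s\ge2$.}
Let $\bar K=ns+h$, so that $\nu\ge\bar K\ge K\ge2S-1$.
Then $s\mu=1-(S-1)/\nu\ge S/(2S-1)$.
Hence $K\mu\ge1$, and also $\mu\le1/2$.
By (P3),
\[
r_K(\mu)+1\le\frac{K+1}{K\mu+7/8}\le\frac{\bar K+1}{\bar K\mu+7/8}.
\]
Expanding the definition of $\mu$ gives
\[
\bar K+1=s(\bar K\mu+7/8)+g,\qquad\text{where}\quad g=\frac s8+\frac{h(n+S-1)}{nS}\le\frac s8+h.
\]
Thus $\bar K\mu+7/8\ge n-1/8+1/s$, and $r_K(\mu)\le s-1+g/(n-1/8+1/s)$.
So \eqref{eq:target} follows from
\begin{equation}
\label{eq:affine}
\frac{ns}8+\frac{h(n+S-1)}S\le\frac{S^2-1}{3S}\Big(n-\frac18+\frac1s\Big).
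\end{equation}

Both sides of \eqref{eq:affine} are affine in $n$.
The right side has the larger slope, since
\[
\frac{sS}8+h\le\frac{S^2}8+S-2\le\frac{S^2-1}3.
\]
The condition $\bar K\ge2S-1$ reads $n\ge2+(h-1)/s$, so it is enough to check \eqref{eq:affine} at this value of $n$.
There, the right side minus the left side, multiplied by $24sS$, equals
\[
8h(h-1)(h-2)+s\big(9s^2+3s-15+(5s-21)h+4h^2\big).
\]
The first term is nonnegative, and the second is at least $s(27-11h+4h^2)>0$.
\end{proof}

\subsection{Information-theoretic lower bounds}

A \emph{block} is either one multi-user level $i$, with weight $u=U_i$, or the set of all single-user levels, with weight $u=1$.
In this subsection, $W^c$ denotes the files of block $c$.

\begin{definition}
\label{def:process}
Let $S\in\{1,\ldots,K\}$ and $\nu\ge S$.
A \emph{$(\nu,S)$-process} for block $c$ is a random sequence $D_1,\ldots,D_S$ of disjoint $u$-sets of its files, with two properties.
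First, assigning these sets to any $S$ distinct caches can be completed to valid requests for the block.
Second, for every $k\le S$ and every random variable $T$ jointly distributed with the files,
\begin{equation}
\label{eq:process}
\E I(W_{D_k};T|W_{D_{<k}})\le\frac{\E I(W^c;T|W_{D_{<k}})}{\nu-k+1},
\end{equation}
where $D_{<k}=D_1\cup\cdots\cup D_{k-1}$ and the process is independent of the files and of $T$.
\end{definition}

For a multi-user level $i$ and any $S\le K$, uniformly random disjoint $U_i$-sets form an $(N_i/U_i,S)$-process.
This follows from Han's inequality, applied to the $N_i-(k-1)U_i$ independent files outside $D_{<k}$.

For $\lambda\ge0$, let $\theta_k(\nu,\lambda)$ be the fraction of the interval $(\Lambda(\nu,k-1),\Lambda(\nu,k)]$ that lies in $(0,\lambda]$.
Put
\[
v(\nu,S,\lambda)=\sum_{k=1}^S\theta_k(\nu,\lambda).
\]

\begin{lemma}
\label{lemma:converse}
Suppose that each block $c$, of weight $u_c$, has a $(\nu_c,S_c)$-process.
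Then, for every $\lambda\ge0$,
\[
R^\ast(M)+\lambda M\ge\sum_cu_c\,v(\nu_c,S_c,\lambda).
\]
\end{lemma}

\begin{proof}
Number the blocks so that $\nu_1\le\nu_2\le\cdots$.
Draw their processes $(D_{c,k})_k$ independently, and put $D_{c,k}=\emptyset$ for $k>S_c$.
Independently, list the caches in a uniformly random order $Z_1,\ldots,Z_K$.
Let $D_k=\bigcup_cD_{c,k}$ be requested at $Z_k$, complete the requests, and let $X$ be the broadcast.

As in \cite{WBW,YMA19}, the chain rule gives
\[
H(X)\ge\sum_kI(X;Z_k,W_{D_k}|Z_{<k},W_{D_{<k}})\ge\sum_kI(X;W_{D_k}|Z_{\le k},W_{D_{<k}}).
\]
We apply Fano's inequality, omit the terms that vanish as $F\to\infty$, and split $D_k$ by blocks:
\begin{equation}
\label{eq:chain}
R\ge\sum_k\sum_c\E H(W_{D_{c,k}}|Z_{\le k},W_{D_{<k}},W^{<c}).
\end{equation}

For $c\ge0$, define
\[
f_c(k)=\frac1k\,\E H(Z_{\le k}|W_{D_{<k}},W^{\le c})\in[0,M].
\]
This is nonincreasing in $c$.
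It is also nonincreasing in $k$, by Han's inequality and because $D_{<k}$ grows with $k$.

Fix the order of the caches and the processes of the blocks other than $c$.
Apply \eqref{eq:process} with $T$ consisting of $Z_{\le k}$, $W^{<c}$, and the files of later blocks in $D_{<k}$.
The files included in $T$ are independent of $W^c$, so they can be moved into the conditioning.
After averaging, we find that for $k\le S_c$ the $(c,k)$ term of \eqref{eq:chain} is at least
\[
u_c-\frac{k}{\nu_c-k+1}\big(f_{c-1}(k)-f_c(k)\big).
\]

All terms of \eqref{eq:chain} are nonnegative, so we may multiply the $(c,k)$ term by $\theta_k(\nu_c,\lambda)\in[0,1]$.
The interval that defines $\theta_k(\nu_c,\lambda)$ has length $k/(\nu_c-k+1)$.
Hence
\[
R\ge\sum_cu_c\,v(\nu_c,S_c,\lambda)-\int_0^\lambda\sum_{c:\;x\le\Lambda(\nu_c,S_c)}\big(f_{c-1}(k_c(x))-f_c(k_c(x))\big)\,dx,
\]
where $k_c(x)$ is the least $k$ with $\Lambda(\nu_c,k)\ge x$.

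Suppose that $c<c'$ both appear in the inner sum.
Since $\Lambda$ is nonincreasing in $\nu$, we have $k_c(x)\le k_{c'}(x)$.
Therefore $f_{c'-1}(k_{c'}(x))\le f_c(k_c(x))$.
The inner sum thus telescopes to at most $M$, and the integral is at most $\lambda M$.
\end{proof}

\subsection{Proof of approximate optimality (Theorem~\ref{thm:mu})}
\label{app:gap}

Call a block of weight $u$ \emph{matched} if, for every $S\in\{1,\ldots,K\}$, there are integers $s\ge1$, $h\ge0$ and a real $n\ge1$ such that:
\begin{itemize}
\item $s+h=S$ and $K\le ns+h$;
\item the block has an $(nS,S)$-process;
\item its strategy achieves rate $u(h+r_K(\mu))$ with memory $um$, where $m$ and $\mu$ are as in Lemma~\ref{lemma:compare}.
\end{itemize}
Every multi-user level is matched: take $s=S$, $h=0$ and $n=N_i/(U_iS)$, and use \eqref{eq:mu-reg}.
Theorem~\ref{thm:mu} therefore follows from the next lemma.

\begin{lemma}
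\label{lemma:gap}
Suppose that all blocks are matched.
Let $R(M)$ be the rate obtained by dividing the memory optimally among their strategies.
Then $R(M)\le2R^\ast(M)$.
\end{lemma}

\begin{proof}
Fix $\lambda\ge0$ and a block $c$.
We claim that the block has a $(\nu_c,S_c)$-process, and achieves some rate $u_cR_c$ with some memory $u_cM_c$, such that
\begin{equation}
\label{eq:match}
R_c/2+\lambda M_c\le v(\nu_c,S_c,\lambda).
\end{equation}
Write $\nu(S)$ for the value of $nS$ associated with $S$.
The pair $(R_c,M_c)=(K,0)$ is always available.
If $\lambda\ge\Lambda(\nu(K),K)$, then the process with $S=K$ has $v=K$, and this pair proves the claim.

Otherwise, let $S$ be the least index with $\lambda<\Lambda(\nu(S),S)$.
Put $\Lambda'=\Lambda(\nu(S),S-1)$, and let $s,h,m,\mu$ be the parameters associated with $S$.
If $\lambda\ge\Lambda'$, the process with index $S$ has $v=S-1+(\lambda-\Lambda')m$.
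If $\lambda<\Lambda'$, then $S\ge2$, and by minimality the process with index $S-1$ has $v=S-1$.
In both cases we have a process with
\[
v=S-1+m\max\{\lambda-\Lambda',0\}.
\]
If $K\le2S-2$, the pair $(K,0)$ satisfies \eqref{eq:match}.
If $K\ge2S-1$, the pair $(h+r_K(\mu),m)$ does, by Lemma~\ref{lemma:compare}.
This proves the claim.

The function $R(\cdot)$ is convex, nonincreasing and piecewise linear.
Choose $\lambda\ge0$ so that $-2\lambda$ is a subgradient at $M$, and put $M'=\sum_cu_cM_c$.
By \eqref{eq:match} and Lemma~\ref{lemma:converse},
\[
\frac{R(M)}2+\lambda M\le\frac{R(M')}2+\lambda M'\le\sum_cu_c\Big(\frac{R_c}2+\lambda M_c\Big)\le R^\ast(M)+\lambda M.\qedhere
\]
\end{proof}

\section{Proofs for the single-user and mixed cases}

By Lemma~\ref{lemma:gap}, both parts of Theorem~\ref{thm:su} follow once we show that the block of single-user levels is matched.

\subsection{Sampling the requests}

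We use the dependent rounding of Srinivasan \cite{Sri}, whose negative dependence was studied in \cite{DJR}.
We include a proof of the form that we need.

\begin{lemma}
\label{lemma:rounding}
Assign a number $q_j\in[0,1]$ to each file $j$, with integer sum $S$.
There is a random set $D$ of exactly $S$ files, with $\Pr(j\in D)=q_j$, such that:
\begin{itemize}
\item[(i)] the number of files of $D$ in each level is always the floor or the ceiling of its mean;
\item[(ii)] $\mathrm{Cov}\big(\mathbf 1\{j\in D\},g(D\setminus\{j\})\big)\le0$ for every file $j$ and every nondecreasing set function $g$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of fractional $q_j$.
If there is none, $D$ is deterministic.
Otherwise there are at least two, say $q_a$ and $q_b$, and we choose them in the same level if possible.
Replacing $q$ by $1-q$ and $D$ by its complement preserves the assertions, so we may assume $q_a+q_b\le1$.

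Merge $a$ and $b$ into one element $c$ in the level of $a$, with $q_c=q_a+q_b$, and obtain $D'$ by induction.
If $c\in D'$, replace it by $a$ with probability $q_a/q_c$, and by $b$ otherwise.
The resulting set $D$ has the right size and marginals.
If $a$ and $b$ are in the same level, (i) is inherited from $D'$.
If not, each level has at most one fractional $q_j$, and (i) is automatic.

For $j\notin\{a,b\}$, property (ii) follows by applying it to $D'$, with $g$ averaged over the replacement of $c$.
Now take $j=a$; the case $j=b$ is the same.
Given $a\in D$, the set $D\setminus\{a\}$ is distributed as $D'\setminus\{c\}$ given $c\in D'$.
Given $a\notin D$, the set $D$ is either such a set with $b$ added, or is distributed as $D'$ given $c\notin D'$.
In both cases the mean of $g$ is at least as large, by monotonicity and by induction respectively.
\end{proof}

\subsection{Proof of approximate optimality (Theorem~\ref{thm:su})}

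Fix $S\in\{1,\ldots,K\}$, and let $y>0$ be the least number with $\sum_i\min\{K_i,N_iy\}=S$.
Put
\[
I=\{i:N_iy\le K_i\},\qquad n=1/y,\qquad h=\sum_{i\notin I}K_i,\qquad s=S-h=y\sum_{i\in I}N_i.
\]
The set $I$ is nonempty, since $y$ is minimal.
Hence $s$ is a positive integer, and $n\ge1$ because $K_i\le N_i$.
The cluster $I$ contains $ns$ files, so $K\le ns+h$.
By \eqref{eq:cluster}, clustering achieves rate $h+r_K(\mu)$ with memory $\mu ns=m$.
It remains to construct an $(nS,S)$-process.

Give each file $j$ of level $i$ the value $q_j=\min\{K_i/N_i,y\}$, and draw $D$ from Lemma~\ref{lemma:rounding}.
List its elements in a uniformly random order, as singletons $D_1,\ldots,D_S$.
By (i), at most $K_i$ of them belong to level $i$, so the requests can be completed.

To verify \eqref{eq:process}, put $\varphi(A)=I(W_A;T)$ and $\Delta_j(A)=\varphi(A\cup\{j\})-\varphi(A)$ for $j\notin A$.
Since the files are independent, $\Delta_j(A)$ is nonnegative and nondecreasing in $A$.
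Let $a_k=\E[\varphi(D_{\le k})-\varphi(D_{<k})]$, which is the left side of \eqref{eq:process}.
The order is uniform, so $a_1\le\cdots\le a_S$.
Thus
\begin{equation}
\label{eq:inside}
(S-k+1)a_k\le\E[\varphi(D)-\varphi(D_{<k})].
\end{equation}

Let $\Omega$ be the set of all files in the block.
If $n>1$, then (ii) and $q_j\le1/n$ give
\begin{align*}
Sa_S&=\sum_jq_j\,\E[\Delta_j(D\setminus\{j\})\mid j\in D]
\le\sum_j\frac{q_j}{1-q_j}\,\E[\Delta_j(D)\mathbf 1\{j\notin D\}]\\
&\le\frac1{n-1}\,\E\sum_{j\notin D}\Delta_j(D)\le\frac{\E[\varphi(\Omega)-\varphi(D)]}{n-1}.
\end{align*}
Hence $(n-1)Sa_k\le\E[\varphi(\Omega)-\varphi(D)]$, and this also holds when $n=1$.
Adding \eqref{eq:inside} gives $(nS-k+1)a_k\le\E[\varphi(\Omega)-\varphi(D_{<k})]$, which is \eqref{eq:process}.\qed

\section{Proofs for linear strategies}
\label{app:linear}

Write the library as a vector $w\in\FF^{NF}$, where $N=\sum_iN_i$, and let $w_D$ be the coordinates of the files in $D$.
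Cache $k$ stores $A_kw$, with $\rank A_k\le MF$.
When the sets $D_1,\ldots,D_K$ are requested at the $K$ caches, the broadcast is $Bw$, where $B$ has at most $RF$ rows.

If $w_{D_k}$ is not determined by $A_kw$ and $Bw$, then some user at cache $k$ fails with probability at least $1/2$.
So there are matrices $C_k$ and $C_k'$ with
\begin{equation}
\label{eq:decode}
w_{D_k}=C_kBw+C_k'A_kw\qquad\text{for all $w$.}
\end{equation}
This identity and all ranks are preserved under field extension.
We may therefore fix distinct points $\alpha_1,\ldots,\alpha_K\in\FF$.

For a space $P$ of polynomial vectors, $P(\alpha)$ is the space of their values at $\alpha$.
For a subspace $V\subseteq\FF^{NF}$, we write $V|_D$ for its projection on the files in $D$, and $V|_{\le i}$ for its projection on the first $i$ levels.
We use the weights
\[
c_t=\frac1{(t+1)(t+2)},\qquad\text{which satisfy}\quad\sum_{\tau\ge t}c_\tau=\frac1{t+1}.
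\]

\subsection{A lower bound on the broadcast}

\begin{lemma}
\label{lemma:poly}
Consider finitely many vectors $x_a\in\FF[z]^\rho$ with $\deg x_a\le t_a$, where the $t_a$ are nonnegative integers.
Suppose that there are points $\beta_a\in\FF$ and linear forms $\phi_a$ on $\FF^\rho$ such that $\phi_a(x_b(\beta_a))$ equals $1$ if $a=b$ and $0$ otherwise.
Then
\[
\sum_a\frac1{t_a+1}\le\rho.
\]
\end{lemma}

\begin{proof}
Go through the vectors in order of increasing $t_a$, and keep each one that is independent, over the field $\FF(z)$, of those already kept.
Let $\mathcal B$ index the kept vectors, so that $|\mathcal B|\le\rho$.
For an integer $\tau\ge0$, put $\mathcal A_\tau=\{a:t_a\le\tau\}$ and $\mathcal B_\tau=\mathcal B\cap\mathcal A_\tau$.

The $\FF(z)$-span of $\{x_a:a\in\mathcal A_\tau\}$ has dimension $|\mathcal B_\tau|$, so it projects injectively on some $|\mathcal B_\tau|$ coordinates.
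Its polynomial vectors of degree at most $\tau$ therefore form an $\FF$-space of dimension at most $(\tau+1)|\mathcal B_\tau|$.
This space contains the two families
\[
x_a\quad(a\in\mathcal A_\tau),\qquad\qquad z^i(z-\beta_b)x_b\quad(b\in\mathcal B_\tau,\ 0\le i<\tau-t_b).
\]
The second family is independent over $\FF$, since the kept vectors are independent over $\FF(z)$.
The functionals $x\mapsto\phi_a(x(\beta_a))$ vanish on the second family and are dual to the first.
So the two families together are independent over $\FF$.
Counting them gives
\[
|\mathcal A_\tau|\le(\tau+1)|\mathcal B_\tau|-\sum_{b\in\mathcal B_\tau}(\tau-t_b)=\sum_{b\in\mathcal B_\tau}(t_b+1).
\]
Multiplying by $c_\tau$ and summing over $\tau\ge0$ yields $\sum_a1/(t_a+1)\le|\mathcal B|$.
\end{proof}

For fixed requests, let $V_{k,t}$ be the space of all $w\in\FF[z]^{NF}$ of degree at most $t$ such that
\[
A_lw(\alpha_l)=0\ \text{ for all $l$},\qquad w_{D_l}(\alpha_l)=0\ \text{ for all $l\ne k$}.
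\]

\begin{lemma}
\label{lemma:broadcast}
For all requests $D_1,\ldots,D_K$, we have
\[
RF\ge\sum_{k=1}^K\sum_{t\ge0}c_t\dim V_{k,t}(\alpha_k)|_{D_k}.
\]
\end{lemma}

\begin{proof}
For each $k$, the spaces $V_{k,t}(\alpha_k)|_{D_k}$ grow with $t$.
Choose a basis of their union that contains a basis of each of them.
Let $t_a$ be the first $t$ at which the basis vector $a$ appears, and lift this vector to some $w_a\in V_{k,t_a}$.
Let $\ell_a$ be dual linear forms for the basis.
Put $x_a=Bw_a$, $\beta_a=\alpha_k$ and $\phi_a=\ell_a\circ C_k$.

Collect these data over all $k$.
By \eqref{eq:decode}, every index $b$ satisfies $C_kx_b(\alpha_k)=(w_b)_{D_k}(\alpha_k)$.
This vector is zero if $b$ belongs to a cache other than $k$.
Hence Lemma~\ref{lemma:poly} applies and gives $RF\ge\sum_a1/(t_a+1)$, which is the stated sum.
\end{proof}

\subsection{The degrees of a linear placement}

For arbitrary linear maps $A'=(A'_1,\ldots,A'_K)$ on the library, define
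\[
P_t[A']=\{w\in\FF[z]^{NF}:\deg w\le t,\ A'_lw(\alpha_l)=0\text{ for all $l$}\}.
\]
The integers $t_j$ in the next proof are the degrees of a minimal polynomial basis in the sense of Forney \cite{For}.

\begin{lemma}
\label{lemma:degrees}
Let $D$ be a random request, and let $P_t=P_t[A']$.
There are $\mu_i\in[0,1]$ such that
\[
\sum_iN_i\mu_i\le\frac1{KF}\sum_l\rank A'_l
\qquad\text{and}\qquad
\sum_{k=1}^K\sum_{t\ge0}c_t\,\E\dim P_t(\alpha_k)|_D\ge F\sum_iU_i\,r_K(\mu_i).
\]
\end{lemma}

\begin{proof}
Order the levels as in \eqref{eq:han}.
Let $L_t\subseteq\FF^{NF}$ be the space of the coefficients of $z^t$ in the elements of $P_t$.
Multiplication by $z$ shows that $L_t\subseteq L_{t+1}$, and the multiples of $\prod_l(z-\alpha_l)$ show that $L_K=\FF^{NF}$.
Let $E_i$ be the space of vectors that vanish on all levels before $i$.

Any two chains of subspaces have a common adapted basis.
So there is a basis $(v_j)$ of $\FF^{NF}$ that contains a basis of every $L_t$ and of every $E_i$.
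Let $t_j\le K$ be the least $t$ with $v_j\in L_t$, and let $i_j$ be the largest $i$ with $v_j\in E_i$.
Exactly $N_iF$ indices $j$ have $i_j=i$.
Let $\mu_i$ be the average of $t_j/K$ over these indices.

Counting dimensions gives
\[
\sum_j(K+1-t_j)=\sum_{t=0}^K\dim L_t=\dim P_K\ge(K+1)NF-\sum_l\rank A'_l.
\]
Hence $\sum_jt_j\le\sum_l\rank A'_l$, which is the first assertion.

Choose $w_j\in P_{t_j}$ with leading coefficient $v_j$.
Fix $i$ and $t$, and let $J=\{j:i_j\le i,\ t_j\le t\}$.
Form the matrix whose columns are the $w_j$ for $j\in J$, restricted to the first $i$ levels.
The leading coefficients of these columns are independent, so some $|J|\times|J|$ minor is a nonzero polynomial of degree $\sum_{j\in J}t_j$.
If the matrix has rank $|J|-e$ at $\alpha_k$, then this minor vanishes there to order at least $e$.
Therefore
\[
\sum_k\dim P_t(\alpha_k)|_{\le i}\ge\sum_{j\in J}(K-t_j).
\]

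Now apply \eqref{eq:han} to a uniformly random vector of $P_t(\alpha_k)$, for which entropies are dimensions of projections.
Summing over $k$ and $t$ gives
\[
\sum_{k,t}c_t\,\E\dim P_t(\alpha_k)|_D\ge\sum_tc_t\sum_{j:\,t_j\le t}p_{i_j}(K-t_j)=\sum_jp_{i_j}\,r_K(t_j/K).
\]
The second assertion follows from the convexity of $r_K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Memory-sharing is linear, so $\Rlin\le\RMU$.
Consider any linear strategy with rate $R$ and memory $M$.

\emph{Part (a).}
Let $D_1,\ldots,D_K,D$ be independent random requests.
Define $A'_lw=(A_lw,w_{D_l})$, which has rank at most $(M+U)F$.

Fix $k$, and consider the request pattern in which $D_k$ is replaced by $D$.
Its space $V_{k,t}$ contains $P_t[A']$.
This pattern has the same distribution as the original one, so
\[
\E\dim V_{k,t}(\alpha_k)|_{D_k}\ge\E\dim P_t[A'](\alpha_k)|_D.
\]
On the right, $D$ is independent of $A'$.
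We average Lemma~\ref{lemma:broadcast} over the requests and apply Lemma~\ref{lemma:degrees} for each value of $A'$.
This gives $R\ge\RMU(M+U)$.

\emph{Part (b).}
Now let $D_1,\ldots,D_K$ be uniformly random disjoint requests.
For a fixed $k$, put $Q=\bigcup_{l\ne k}D_l$.
The distribution of $Q$ does not depend on $k$.
Given $Q$, the set $D_k$ is a random request from the reduced library, which has $N_i-(K-1)U_i$ files in level $i$.

Let $A^Q_l$ be the restriction of $A_l$ to the vectors that vanish on $Q$.
Then $V_{k,t}$ contains $P_t[A^Q]$, extended by zero on $Q$.
Apply Lemma~\ref{lemma:broadcast}, and then Lemma~\ref{lemma:degrees} to the reduced library for each $Q$.
Averaging the resulting fractions over $Q$ and using the convexity of $r_K$, we obtain $\mu_i\in[0,1]$ with
\[
R\ge\sum_iU_i\,r_K(\mu_i),\qquad\sum_i\big(N_i-(K-1)U_i\big)\mu_i\le\frac1{KF}\sum_l\E\rank A^Q_l.
\]

Put $\eta=\min\{1,R/U\}$ and $Z_l=A_lw$, and measure entropy in symbols.
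Any request $D$ can be served at cache $l$, so $H(W_D|Z_l)\le\eta UF$.
The set $Q$ is a union of $K-1$ disjoint requests, and the files are independent.
Hence
\[
\rank A_l^Q=H(Z_l)-I(Z_l;W_Q)\le MF-(K-1)(1-\eta)UF.
\]
Since $\mu_i-1+\eta\le\eta\mu_i$ and $(K-1)U_i\le N_i/\kappa$, it follows that
\[
\sum_iN_i\mu_i\le M+(K-1)\sum_iU_i(\mu_i-1+\eta)\le M+\frac\eta\kappa\sum_iN_i\mu_i.
\]
So the fractions $(1-\eta/\kappa)\mu_i$ are feasible in \eqref{eq:RMU}.
By (P1),
\[
\RMU(M)+U\le\frac{\sum_iU_i(r_K(\mu_i)+1)}{1-\eta/\kappa}\le\frac{R+U}{1-\eta/\kappa}.
\]
Using $\eta U\le R$ and $\eta\le1$, we conclude that
\[
\RMU(M)\le\frac{R+\eta U/\kappa}{1-\eta/\kappa}\le\frac{\kappa+1}{\kappa-1}\,R.
\]
This completes the proof.\qed

\section{Proof for linear placement}

We identify a space $G$ of linear forms on the library with the random variable given by their values.
Entropy is measured in symbols, so $H(G)=\dim G$.

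We use the discrete Brascamp--Lieb inequality of Christ, Demmel, Knight, Scanlon and Yelick \cite[Theorem~2.5]{CDKSY}.
Let $\phi_1,\ldots,\phi_K$ be linear maps on a finite vector space $V$, and let $\sigma\ge1$.
Suppose that $\sum_k\dim\phi_k(E)\ge\sigma\dim E$ for every subspace $E$.
Then $\sum_{x\in V}\prod_kf_k(\phi_k(x))\le\prod_k\|f_k\|_\sigma$ for all nonnegative functions $f_k$.
For a random $\xi\in V$, take $f_k^\sigma$ to be the distribution of $\phi_k(\xi)$.
The nonnegativity of relative entropy then gives
\begin{equation}
\label{eq:BL}
\sum_kH(\phi_k(\xi))\ge\sigma H(\xi).
\end{equation}

\subsection{A filtration of the library}

The following construction is a Harder--Narasimhan filtration \cite{HN}.
Let $Y=(Y_1,\ldots,Y_K)$ be spaces of linear forms.
For $\tau\ge0$, put
\[
\delta_\tau(G)=\sum_k\dim(G\cap Y_k)-\tau\dim G.
\]
This function is supermodular, so it has a smallest maximizer $G_\tau(Y)$.

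Suppose that $\delta'$ is another such function and that $\delta'-\delta_\tau$ is nondecreasing under inclusion.
Then $G=G_\tau(Y)$ is contained in every maximizer $G'$ of $\delta'$.
Indeed,
\[
\delta_\tau(G)-\delta_\tau(G\cap G')\le\delta'(G)-\delta'(G\cap G')\le\delta'(G+G')-\delta'(G')\le0,
\]
so $G\cap G'$ also maximizes $\delta_\tau$.
It follows that $G_\tau(Y)$ shrinks as $\tau$ grows.
Moreover, $\dim G-\dim(G\cap Y_k)$ is nondecreasing in $G$, and so
\begin{equation}
\label{eq:stable}
G_\tau(Y)\subseteq G_{\tau-1}(Y')\qquad\text{if $\tau\ge1$ and $Y'$ differs from $Y$ in one member.}
\end{equation}

Let $0=G^0\subset G^1\subset\cdots\subset G^b$ be the distinct values of $G_\tau(Y)$, with the space of all forms appended if necessary.
They correspond to the vertices of the upper concave envelope of the points $(\dim G,\sum_k\dim(G\cap Y_k))$.
Let $K\ge\sigma_1>\cdots>\sigma_b\ge0$ be the slopes of this envelope.
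Then $G^{\ell-1}$ and $G^\ell$ both maximize $\delta_{\sigma_\ell}$, and $G_\tau(Y)=G^\ell$ when exactly $\ell$ slopes exceed $\tau$.

\begin{lemma}
\label{lemma:layers}
For every random variable $T$ and every $\tau\ge0$,
\[
\sum_kI(T;Y_k|G_\tau(Y))\le\sum_{\ell:\,\sigma_\ell\le\tau}\sigma_\ell\,I(T;G^\ell|G^{\ell-1}).
\]
\end{lemma}

\begin{proof}
Let $\bar Y_k$ be the image of $Y_k\cap G^\ell$ in $G^\ell/G^{\ell-1}$.
By maximality, every subspace $\bar G$ of this quotient satisfies $\sum_k\dim(\bar G\cap\bar Y_k)\le\sigma_\ell\dim\bar G$, with equality for the whole quotient.
If $\sigma_\ell=0$, all the $\bar Y_k$ are zero.
Otherwise, taking $\bar G$ to be a nonzero $\bar Y_k$ shows that $\sigma_\ell\ge1$.

In the latter case, let $V$ be the dual of the quotient, and let $\phi_k$ be restriction to $\bar Y_k$.
If $E\subseteq V$ is the annihilator of $\bar G$, then
\[
\sum_k\dim\phi_k(E)=\sum_k\big(\dim\bar Y_k-\dim(\bar G\cap\bar Y_k)\big)\ge\sigma_\ell\dim E.
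\]
Applying \eqref{eq:BL} conditionally on $G^{\ell-1}$ and $T$ gives
\[
\sum_kH(Y_k\cap G^\ell|G^{\ell-1},T)\ge\sigma_\ell H(G^\ell|G^{\ell-1},T).
\]
Without $T$, the two sides are equal.
So, in both cases,
\[
\sum_kI(T;Y_k\cap G^\ell|G^{\ell-1})\le\sigma_\ell I(T;G^\ell|G^{\ell-1}).
\]
Finally, $Y_k$ and $G^\ell$ are independent given $Y_k\cap G^\ell$ and $G^{\ell-1}$.
Hence
\[
I(T;Y_k|G^{\ell-1})\le I(T;Y_k\cap G^\ell|G^{\ell-1})+I(T;Y_k|G^\ell),
\]
and the lemma follows by iterating over $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:placement}}

Let $D_1,\ldots,D_K,D$ be independent random requests, and let $X$ be the broadcast for $D_1,\ldots,D_K$.
Let $Y_k$ be the space spanned by the cache $Z_k$ and the files $W_{D_k}$.
Apply Lemma~\ref{lemma:layers} with $T=X$, and integrate against $\tau^{-2}\,d\tau$:
\[
\int_1^\infty\sum_kI(X;Y_k|G_\tau(Y))\,\frac{d\tau}{\tau^2}\le\sum_\ell I(X;G^\ell|G^{\ell-1})\le RF.
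\]

Fix $k$, and let $Y'$ be obtained from $Y$ by replacing $D_k$ with $D$.
By Fano's inequality and \eqref{eq:stable},
\[
I(X;Y_k|G_\tau(Y))+o(F)\ge H(W_{D_k}|Z_k,G_\tau(Y))\ge H(W_{D_k}|Y'_k,G_{\tau-1}(Y')).
\]
The pair $(Y',D_k)$ has the same distribution as $(Y,D)$.
Hence
\begin{equation}
\label{eq:integral}
RF+o(F)\ge\E\int_0^\infty\sum_kH(W_D|Y_k,G_\tau(Y))\,\frac{d\tau}{(1+\tau)^2}.
\end{equation}

Now fix $Y$, order the levels as in \eqref{eq:han}, and put $\omega_{i\ell}=I(W^i;G^\ell|G^{\ell-1},W^{<i})\ge0$.
By the chain rule,
\[
\sum_\ell\omega_{i\ell}=N_iF,\qquad\sum_{i,\ell}\sigma_\ell\,\omega_{i\ell}=\sum_k\dim Y_k\le K(M+U)F.
\]
Lemma~\ref{lemma:layers} with $T=W^{\le i}$ gives
\[
\sum_kH(W^{\le i}|Y_k,G_\tau(Y))\ge\sum_{\ell:\,\sigma_\ell\le\tau}(K-\sigma_\ell)\sum_{i'\le i}\omega_{i'\ell}.
\]
By \eqref{eq:han}, the average over $D$ of the integral in \eqref{eq:integral} is therefore at least
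\[
\sum_{i,\ell}p_i\,\omega_{i\ell}\,\frac{K-\sigma_\ell}{1+\sigma_\ell}\ge F\sum_iU_i\,\underline r_K(\mu_i),\qquad\text{where}\quad\mu_i=\frac{\sum_\ell\sigma_\ell\,\omega_{i\ell}}{KN_iF}.
\]
The last step uses the convexity of $\underline r_K$.
Since $\mu_i\in[0,1]$ and $\sum_iN_i\mu_i\le M+U$, the right side is at least $F\underline R^{\mathrm{MU}}(M+U)$.
Dividing by $F$ and letting $F\to\infty$ proves the theorem.\qed

\end{document}
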